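\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\title[Non-uniqueness with boundary data]{Non-uniqueness in the fractional Calder\'on problem with boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fractional Calder\'on problem with both the sources and the measurements on the boundary. Let $B\subset\R^n$ be the unit ball, $n\geq2$, $0<a<1$, and let $u$ solve
\[\begin{cases}
((-\Delta)^a+q)u=0\mbox{ in }B\\
\operatorname{supp}u\subseteq\overline B.
\end{cases}\]
We prove that the full set of Cauchy data $\big(u/d^{a-1},\,\partial_\nu(u/d^{a-1})\big)|_{\partial B}$, where $d$ is the distance to the boundary, does not determine $q$. Uniqueness fails among real, smooth, compactly supported and arbitrarily small potentials, although it holds for the linearized problem.

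We also prove that the scattering amplitude of $(-\Delta)^a+q$ at a fixed energy does not determine a potential of this class.
\end{abstract}
\maketitle

\section{Introduction \& main result}
The fractional Calder\'on problem asks for the potential of the operator $(-\Delta)^a+q$ in a bounded domain. Ghosh, Salo and Uhlmann \cite{GSU} proved uniqueness when the sources and the measurements lie in open subsets of the exterior. Ghosh \cite{Gh} moved the measurements to the boundary: the traces $u/d^a$ produced by exterior sources still determine $q$. If the sources are moved to the boundary too, one arrives at the direct counterpart of Calder\'on's original problem. The density theorem in the appendix of \cite{Gh} says that, in a ball, the linearization of this problem at $q=0$ is injective on continuous compactly supported perturbations. One might therefore expect an analogue of the theorem of Sylvester and Uhlmann \cite{SU}. We show that there is none.

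Throughout, $n\geq2$, $0<a<1$, and all potentials are real. We write $B_t=B(0,t)$, $B=B_1$ and $d(x)=1-|x|$. Let $q\in L^\infty(B)$ have compact support in $B$ and satisfy the \emph{eigenvalue condition}: $0$ is not a Dirichlet eigenvalue of $(-\Delta)^a+q$ in $B$. For $f\in C^\infty(\partial B)$ let $u$ be the solution of
\begin{equation}\label{bvp}
\begin{cases}
((-\Delta)^a+q)u=0&\mbox{in }B\\
u/d^{a-1}=f&\mbox{on }\partial B\\
u=0&\mbox{in }\R^n\setminus\overline B,
\end{cases}
\end{equation}
see \cite{Ab,Gr14}. With $\nu$ the interior normal, the Dirichlet-to-Neumann map \cite{Gr18} is
\[\Lambda_qf=\partial_\nu\big(u/d^{a-1}\big)\big|_{\partial B}.\]

\begin{Theorem}\label{thm1}
Let $q_0\in C_c^\infty(B)$ satisfy the eigenvalue condition, and let $0<\rho<1$, $m\in\mathbb N$, $\varepsilon>0$. There are $\delta>0$ and $p\in C_c^\infty(B\setminus\overline B_\rho)$, $\|p\|_{C^m}<\varepsilon$, with the following property. For every $v$ supported in $\overline B_\rho$ with $\|v\|_{L^\infty}\leq\delta$ there is $w\in C_c^\infty(B\setminus\overline B_\rho)$, $\|w\|_{C^m}<\varepsilon$, such that $q_0+v+w$ and $q_0+p$ satisfy the eigenvalue condition and
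\[\Lambda_{q_0+v+w}=\Lambda_{q_0+p}.\]
In particular, every $C^\infty$ neighbourhood of $q_0$ contains $q^1\neq q^2$ in $C_c^\infty(B)$ with $\Lambda_{q^1}=\Lambda_{q^2}$.
\end{Theorem}

Thus one and the same map is compatible with every sufficiently small perturbation in $B_\rho$.

The construction also applies to inverse scattering at a fixed energy $k^{2a}$, $k>0$. Let $G^+=((-\Delta)^a-k^{2a}-i0)^{-1}$. For small bounded $q$ supported in $B_{1/k}$, the Lippmann--Schwinger equation $u_\theta=e^{ik\theta\cdot x}-G^+(qu_\theta)$ has a unique solution. Up to a constant factor, the scattering amplitude is
\[\mathcal A_q(\theta',\theta)=\int e^{-ik\theta'\cdot x}q(x)u_\theta(x)\,dx,\qquad\theta,\theta'\in\mathbb S^{n-1}.\]

\begin{Theorem}\label{thm2}
Let $k>0$, $0<\rho<1/k$, $m\in\mathbb N$ and $\varepsilon>0$. There are $\delta>0$ and $p\in C_c^\infty(B_{1/k}\setminus\overline B_\rho)$, $\|p\|_{C^m}<\varepsilon$, such that for every $v$ supported in $\overline B_\rho$ with $\|v\|_{L^\infty}\le\delta$ there is $w\in C_c^\infty(B_{1/k}\setminus\overline B_\rho)$, $\|w\|_{C^m}<\varepsilon$, with
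\[\mathcal A_{v+w}=\mathcal A_p\quad\mbox{on }\mathbb S^{n-1}\times\mathbb S^{n-1}.\]
In particular, the scattering amplitude at one energy does not determine $q\in C_c^\infty(\R^n)$.
\end{Theorem}

For $a=1$ uniqueness holds in both problems \cite{SU,No,Bu}. The difference comes from a count of dimensions. In both problems the data are a bilinear form on harmonic polynomials, and there are about $N^{n-1}$ of these up to degree $N$. When $a<1$, the multipoles of order $K$ at a point radiate about $K^n$ independent fields, against $K^{n-1}$ for the Laplacian. Multipoles of order $K\ll N$ can therefore carry all $N^{n-1}$ coefficients from one place to another. We deduce that a potential in a thin shell can change the data up to degree $N$ by any symmetric form of size $\exp(-CN^{1-\kappa})$, for some $\kappa>0$. On the other hand, harmonics of degree comparable to $N$ decay exponentially inside the shell. Each shell can then remove the error left by the previous ones, and the radii of the shells converge.

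\subsection*{Literature}
With exterior data, a single source suffices \cite{GRSU}, and so does a single observation point \cite{HL}. As in \cite{Gh}, the other variable ranges over an open subset of $\R^n$. For data on the boundary only, Gimperlein and Goffeng \cite{GG} recover the boundary Taylor series of $V$, and hence analytic $V$, for the related operator $(-\Delta+V)^a$. Das and Ghosh \cite{DG} recover $q$ from boundary spectral data, which involve all energies, when $a>1/2$ and one potential is small and non-negative. In scattering, Das, Ghosh and Ma \cite{DGM} prove uniqueness from a sequence of energies tending to infinity. Uhlmann and Wang \cite{UW} recover the asymptotics of the potential of a relativistic Schr\"odinger operator from one energy. The fixed energy question is raised, for a nonlinear equation, in \cite{DP}.

For $a=1$ there are transparent Schwartz potentials in the plane \cite{GN}, and non-uniqueness has been announced for bounded measurable conductivities \cite{OA}. Those examples give up compact support or smoothness, while ours keep both.

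Several ingredients have well-known models. Counting spherical harmonics underlies Mandache's instability theorem \cite{Ma}. The abundance of fractional multipoles is dual to the fact that $a$-harmonic functions have arbitrary jets \cite{DSV}. We use multiple scattering in the manner of Foldy \cite{Fo}, and we correct errors at increasing frequencies in the spirit of Nash \cite{Na}. Fixed point arguments were used in \cite{BCN} to obtain invisibility for finitely many measurements.

Section 2 puts the two problems in a common form. Section 3 contains the construction. The Appendix proves the properties of the Green kernels that we use.

\section{Preliminaries: Direct problem}
\subsection{Notation and resolvent identities}
Let $\HH$ be the space of real harmonic polynomials, $\HH_N$ the subspace of degree at most $N$, and $\|h\|_t=\max_{\overline B_t}|h|$. The homogeneous components $h_k$ of $h\in\HH_N$ satisfy $\|h_k\|_t\leq CN^n\|h\|_t$. For a polynomial $\mu$, we denote by $|\mu|$ the largest modulus of a coefficient. In degree at most $M$, this norm and the $L^2$ and $L^\infty$ norms on a fixed ball or annulus are comparable up to a factor $C^M$.

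For bounded operators $V,G$ put
\[T(V,G)=V(1+GV)^{-1},\qquad G_V=(1+GV)^{-1}G.\]
These are symmetric if $V$ and $G$ are. We have the factorizations $1+(G+G')V=(1+G'T(V,G))(1+GV)$ and $1+G(V+W)=(1+GV)(1+G_VW)$. Whenever the inverses exist, they give
\begin{align}
T(V,G+G')&=T(T(V,G),G'),\label{T1}\\
T(V+W,G)&=T(V,G)+(1+VG)^{-1}T(W,G_V)(1+GV)^{-1}.\label{T2}
\end{align}

Each of our problems will be described by a real symmetric kernel $G$ on a ball $B_R$, $\rho<R\le1$, and a linear map $E:\HH\to C^\infty(\overline B_R)$. We set
\[u_h^q=(1+Gq)^{-1}Eh,\qquad D_q(h,h')=\int q\,u^q_h\,Eh'\,dx.\]
The form $D_q$ is symmetric, and
\begin{gather}
G_q-G_{q'}=-G_q(q-q')G_{q'},\qquad u_h^q=u_h^{q'}-G_q\big((q-q')u_h^{q'}\big),\label{res}\\
(D_q-D_{q'})(h,h')=\int(q-q')\,u_h^q\,u_{h'}^{q'}\,dx=\big\langle T(q-q',G_{q'})u_h^{q'},u_{h'}^{q'}\big\rangle.\label{ale}
\end{gather}

\subsection{Boundary value problem}\label{ss:ball}
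Here $G$ is the Green kernel of $(-\Delta)^a$ in $B$, namely (see \cite{BGR})
\begin{equation}\label{green}
G(x,y)=c_{n,a}\int_0^{(1-|x|^2)(1-|y|^2)}\frac{\sigma^{a-1}\,d\sigma}{(|x-y|^2+\sigma)^{n/2}}.
\end{equation}
The eigenvalue condition means that $1+Gq$ is invertible on $L^\infty(B)$. Put $\omega(x)=(1-|x|^2)^{a-1}$ and $Eh=\omega h$. If $h_f$ is the harmonic extension of $f$, then $2^{1-a}\omega h_f$ solves \eqref{bvp} for $q=0$; see the local characterization of large $a$-harmonic functions in \cite{Gh}. For general $q$ the solution is thus given by $u=2^{1-a}\omega h_f-G(qu)$.

By \eqref{green}, $G(x,y)/d(x)^a$ is smooth in $x$ near $\partial B$. Its boundary value is a positive constant times $\omega(y)$ times the classical Poisson kernel. Therefore
\[\int_{\partial B}h'\,(\Lambda_q-\Lambda_0)(h|_{\partial B})\,dS=-c\,D_q(h,h'),\qquad h,h'\in\HH,\]
with $c=c(n,a)>0$. By density, $D_q$ determines $\Lambda_q$.

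We have $|u_h^{q_0}-\omega h|=|G_{q_0}(q_0\omega h)|\leq C_*\sup_{\operatorname{supp}q_0}|h|$ in $B$. Increasing $\rho$ only strengthens Theorem \ref{thm1}. So we may assume that $\operatorname{supp}q_0\subset B_\rho$ and $\omega(\rho)\geq4C_*$, where $\omega(t)$ is the value of $\omega$ on $|x|=t$. Fix $R\in(\rho,1)$. Then
\begin{equation}\label{quarter}
|u_h^{q_0}-\omega h|\leq\tfrac14\,\omega(t)\|h\|_t\quad\mbox{in }B_t,\qquad\rho\leq t\leq R.
\end{equation}

\subsection{Scattering problem}\label{ss:scat}
By scaling we assume that the wave number is $1$. We take $R=1$, $q_0=0$, $\omega=1$, and we let $G$ be the Fourier multiplier $\mathrm{p.v.}\,(|\xi|^{2a}-1)^{-1}$. For $h\in\HH$ homogeneous of degree $k$ put
\[Eh=\omega_kh,\qquad\omega_k(x)=\sum_{j\geq0}\frac{\Gamma(k+n/2)}{j!\,\Gamma(k+n/2+j)}\Big(-\frac{|x|^2}4\Big)^j.\]
The operator $\mathcal Ff=\int_{\mathbb S^{n-1}}e^{i\theta\cdot x}f(\theta)\,d\theta$, from $L^2(\mathbb S^{n-1})$ to $L^2(B)$, maps $h|_{\mathbb S^{n-1}}$ to a non-zero multiple of $Eh$. So $D_q$ determines $\mathcal F^*T(q,G)\mathcal F$. Since $G^+=G+ic\,\mathcal F\mathcal F^*$ for a constant $c$, \eqref{T1} gives, for small $q$,
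\[\mathcal F^*T(q,G^+)\mathcal F=T\big(\mathcal F^*T(q,G)\mathcal F,\,ic\big).\]
The kernel of the left side is $\mathcal A_q$. Hence $D_q$ determines $\mathcal A_q$.

The beta integral gives, for all $h\in\HH$,
\[Eh(x)-h(x)=\int_0^1\sum_{j\geq1}\frac{(-|x|^2/4)^j(1-\sigma)^{j-1}}{j!\,(j-1)!}\,\sigma^{n/2-1}h(\sigma x)\,d\sigma.\]
The alternating sum has modulus at most $1/4$ in $B$, so \eqref{quarter} holds here too.

\subsection{Properties common to both problems}
From now on we treat the two problems together. In both, $Eh=\omega_kh$ for $h$ homogeneous of degree $k$. The functions $\omega_k$ are radial, and they are holomorphic and uniformly bounded in a fixed complex neighbourhood of $\overline B_R$.

Put $\beta=n/2-a>0$. Let $g(|x|^2)$ be the convolution kernel of $|\xi|^{-2a}$ in the first problem and of $\mathrm{p.v.}\,(|\xi|^{2a}-1)^{-1}$ in the second. For $0<t\leq1$ put $g_t(Q)=t^{2\beta}g(t^2Q)$. The next lemma is proved in the Appendix.

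\begin{Lemma}\label{kernel}
\begin{enumerate}
\item[(a)] $G(x,y)-g(|x-y|^2)$ is real analytic near $\overline B_R\times\overline B_R$. The function $g$ is holomorphic in the sector $|\arg Q|\le5\pi/4$ of the Riemann surface of the logarithm, and $Q^\beta g(Q)\to c_0>0$ uniformly there as $Q\to0$.
\item[(b)] $G(x,y)=\mathcal G(|x|,|y|,|x-y|^2)$, where $\mathcal G$ is holomorphic in its last variable $Q$ for $\operatorname{Re}Q>0$, and $|\mathcal G|\leq C(\operatorname{Re}Q)^{-\beta}$ if also $|Q|\leq4$.
\item[(c)] Up to a real analytic kernel, $G$ is a Fourier multiplier $\mathsf m$ with $|\mathsf m(\xi)|\leq C|\xi|^{-2a}$. For large $|\eta|$, $\mathsf m(\eta+\cdot)$ is holomorphic and uniformly bounded in the complex ball of radius $|\eta|/4$.
\item[(d)] There is $c>0$ such that for all $0<t\leq1$, $K\in\mathbb N$, and all real polynomials $\mu$ of degree at most $2K$,
\[\sup_{1\leq|X|\leq2}\big|\mu(\partial/K)\,g_t(|X|^2)\big|\geq c^K|\mu|.\]
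\end{enumerate}
\end{Lemma}

We call $q\in L^\infty(B_R)$ \emph{admissible} if $\|q-q_0\|_\infty\leq\varepsilon_0$, where $\varepsilon_0$ is a small fixed number. For such $q$ the operators $G_q$ are uniformly bounded on $L^\infty(B_R)$ and, by symmetry and interpolation, on $L^2(B_R)$. By \eqref{res} and \eqref{quarter} we may also assume that
\begin{equation}\label{third}
|u_h^q-\omega h|\leq\tfrac13\,\omega(t)\|h\|_t\quad\mbox{in }B_t,\qquad\mbox{if }\operatorname{supp}q\subset\overline B_t,\ \rho\le t\le R.
\end{equation}
The kernel of $G_q$ is $G(x,y)-\langle T(q,G)G(\cdot,x),G(\cdot,y)\rangle$. Lemma \ref{kernel}(a) therefore gives the following.

\begin{Lemma}\label{hol}
Let $q$ be admissible, and let $x,y\in B_R$ have distances at least $d_x,d_y\in(0,1]$ from $\operatorname{supp}q$. Then $G_q(x,y)-g(|x-y|^2)$ extends holomorphically to the product of the complex balls of radii $cd_x,cd_y$ about $x,y$, with the bound $C(d_xd_y)^{-n}$. If $d_x,d_y\leq|x-y|$, the same holds for $G_q(x,y)$.
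\end{Lemma}

We also need the classical two-constants inequality. Let $\mathcal O\subset\mathbb C^j$ be open and connected, $\mathcal K\subset\mathcal O$ compact, and $\mathcal U\ne\emptyset$ open in $\mathcal O\cap\R^j$. There is $\vartheta\in(0,1)$ such that every bounded holomorphic $F$ on $\mathcal O$ satisfies
\begin{equation}\label{two}
\sup_{\mathcal K}|F|\leq\big(\sup_{\mathcal U}|F|\big)^\vartheta\big(\sup_{\mathcal O}|F|\big)^{1-\vartheta}.
\end{equation}

\section{Inverse problem: Non-uniqueness result}
\subsection{Parameters}
We use a small number $\kappa\in(0,1/10)$, fixed in Lemma \ref{link}. For a large integer $N$ put
\[s=\exp(-N^{1-\kappa}),\qquad M=\lfloor N^{1-2\kappa}\rfloor,\qquad r=\exp(-N^{2\kappa}).\]
A quantity is \emph{moderate} if it is bounded by $s^{-o(1)}$ as $N\to\infty$. It is \emph{negligible} if it is $O(s^b)$ for every $b$. For example, $N^{CM}$ and $r^{-N^{1-4\kappa}}$ are moderate, while $(C\sqrt r)^M$ is negligible. Such bounds are uniform in the potentials, points and polynomials under consideration. In a bound for a $C^j$ norm, the $o(1)$ may depend on $j$.

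\subsection{A cell with adjustable response}
Let $I$ be the operator on $L^2(B)$ with kernel $g_r(|X-Y|^2)$. Let $\Pi$ be the orthogonal projection onto the space $Z$ of real polynomials of degree at most $M$.

\begin{Lemma}\label{cell}
There is an integer $A_1=A_1(n)$ such that the following holds for large $N$. For each symmetric operator $W$ on $Z$ with $\|W\|\leq s^{A_1}$ there is $P_W\in C_c^\infty(B)$, depending continuously on $W$, such that $\|P_W\|_{C^j}\leq s^{1-o(1)}$ for every $j$ and
\[\Pi\,T(P_W,I)\,\Pi=\Pi\,T(P_0,I)\,\Pi+W.\]
\end{Lemma}

\begin{proof}
\emph{Step 1: choice of $P_0$.} Consider the pairs of points
\[Y=N^{-2}\mathbf j+N^{-4}\mathbf k,\qquad Y'=Y+N^{-6}\mathbf k,\qquad\mathbf j,\mathbf k\in\{1,\dots,2M+1\}^n.\]
They lie in $B_{1/4}$ and satisfy $N^{-6}\leq|Y-Y'|\leq N^{-5}$. Different pairs are at least $N^{-4}/2$ apart. Lagrange interpolation in $(\mathbf j,\mathbf k)$ shows that each polynomial $\Phi$ on $\R^{2n}$ of degree at most $2M$ satisfies
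\begin{equation}\label{pair}
\max_{\rm pairs}|\Phi(Y,Y')|\geq N^{-CM}\|\Phi\|_{L^2(B\times B)}.
\end{equation}
Let $\phi\geq0$ be a standard mollifier of integral one and radius $\varepsilon_1=\exp(-N^{1-3\kappa/2})$. Then $1/\varepsilon_1$ is moderate, and $\varepsilon_1N^{CM}\to0$ for each $C$. Define
\[P_0=s\sum_{\rm pairs}\big(\phi(\cdot-Y)+\phi(\cdot-Y')\big).\]

Let $(e_i)$ be an orthonormal basis of $Z$, and put $U_i=(1+IP_0)^{-1}e_i$. Derivatives commute with $I$ on compactly supported functions, and a derivative of order $j$ falls on at most $j$ factors $P_0$ in each term of the Neumann series. Hence $U_i$ is smooth with moderate $C^j$ norms, and $U_i=e_i+O(s^{1-o(1)})$. For a real symmetric matrix $\lambda$, with Hilbert--Schmidt norm $|\lambda|$, put $F_\lambda=\sum\lambda_{ik}U_iU_k$. We claim that there is an integer $A_0=A_0(n)$ with
\begin{equation}\label{prod}
\|F_\lambda\|_{L^2(B_{1/2})}\geq s^{A_0}|\lambda|.
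\end{equation}

\emph{Step 2: proof of \eqref{prod}.} Let $|\lambda|=1$ and $\Phi=\sum\lambda_{ik}e_i\otimes e_k$. Choose a pair attaining the maximum in \eqref{pair}, and put $\ell=|Y-Y'|$. Write
\[U_i=e_i-I(P_0U_i)=U_i^0-V_i-V_i',\]
where $V_i$ and $V_i'$ are the contributions of the bumps at $Y$ and $Y'$. The function $U_i^0$ is holomorphic and moderate in the complex ball of radius $3\ell$ about $Y$.

Let $f_1=(Y'-Y)/\ell$ and let $f_2\perp f_1$ be a unit vector. With $\zeta_j=e^{i\theta_j}$, define the complex point $X(\theta)=Y+\ell(X_1f_1+X_2f_2)$ by
\[X_1+iX_2=\zeta_1/2,\qquad X_1-iX_2=1-\zeta_2/2.\]
Then $X(0)$ is the midpoint of the pair. The bilinear squares of $X(\theta)-Y$ and $X(\theta)-Y'$ are
\[Q_1=\tfrac12\ell^2\zeta_1(1-\zeta_2/2),\qquad Q_2=\tfrac12\ell^2\zeta_2(1-\zeta_1/2).\]
Moving $Y$ or $Y'$ within its bump multiplies them by $1+O(\varepsilon_1/\ell)$. By Lemma \ref{kernel}(a), the functions $V_i(X(\theta))$ and $V_i'(X(\theta))$ continue holomorphically, with moderate bounds, from $\theta=0$ to the set
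\[|\operatorname{Re}\theta_j|<\pi+\tfrac1{10},\qquad|\operatorname{Im}\theta_j|<\tfrac1{10}.\]
For real $\theta$ we have
\[V_i=s\,e_i(Y)g_r(Q_1)+O(s\varepsilon_1N^{CM}),\qquad V_i'=s\,e_i(Y')g_r(Q_2)+O(s\varepsilon_1N^{CM}).\]

Consider the functional
\[\mathcal J(F)=\int_{[-\pi,\pi]^2}F(X(\theta))\,(\zeta_1\zeta_2)^{\lceil\beta\rceil}\,d\theta.\]
For fixed real $\theta_1$, both $U_i^0$ and $V_i$ are holomorphic functions of $\zeta_2$ near the closed unit disc. So $\mathcal J$ annihilates every product in $F_\lambda$ that has no factor $V'$. In the same way it annihilates those with no factor $V$. Consequently
\[\mathcal J(F_\lambda)=2s^2\,\Phi(Y,Y')\,\mathcal J\big(g_r(Q_1)g_r(Q_2)\big)+O(s^2\varepsilon_1N^{CM}).\]
By Lemma \ref{kernel}(a), $\mathcal J(g_r(Q_1)g_r(Q_2))=c_0^2(\ell^2/2)^{-2\beta}(\mathcal I^2+o(1))$, where
\[\mathcal I=\int_{-\pi}^\pi e^{i\gamma\theta}(1-e^{i\theta}/2)^{-\beta}\,d\theta,\qquad\gamma=\lceil\beta\rceil-\beta\in[0,1).\]
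The binomial series gives $\mathcal I=2\pi$ if $\gamma=0$, and $\mathcal I=2\sin(\pi\gamma)\int_0^1t^{\gamma-1}(1+t/2)^{-\beta}dt>0$ otherwise. Thus $|\mathcal J(F_\lambda)|\geq s^{2+o(1)}$.

Now apply \eqref{two} twice, first in $\theta$ and then in the variables $(X_1,X_2)$ near $(1/2,0)$. The sets involved are fixed. We find a real point near the midpoint at which $|F_\lambda|\geq s^C$, with $C$ absolute. Since $\nabla F_\lambda$ is moderate, \eqref{prod} follows.

\emph{Step 3: inversion.} Fix $0\le\chi\in C_c^\infty(B)$ equal to $1$ on $B_{1/2}$, and let
\[\Psi(\lambda)=\Pi\big(T(P_0+\chi F_\lambda,I)-T(P_0,I)\big)\Pi,\]
regarded as a symmetric matrix. By \eqref{T2}, $\Psi'(0)\lambda=(\int\chi F_\lambda U_iU_k)_{ik}$. Hence
\[\langle\Psi'(0)\lambda,\lambda\rangle=\int\chi F_\lambda^2\geq s^{2A_0}|\lambda|^2.\]
Moreover $\Psi''$ is moderate for $|\lambda|\leq s$. Take $A_1=4A_0+2$. If $\|W\|\leq s^{A_1}$, the map $\lambda\mapsto\lambda+\Psi'(0)^{-1}(W-\Psi(\lambda))$ is a contraction of the ball $|\lambda|\leq s^{2A_0+1}$. Its fixed point $\lambda$ gives $P_W=P_0+\chi F_\lambda$.
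\end{proof}

\subsection{The reference potential}
Put $A=3A_1+5$, and fix an integer $L$ with $L^\kappa\geq2$ and $L^{1-\kappa}\geq10A$. Stage $l$ of the construction uses $N=N_l=L^l$ and the corresponding $s=s_l$, $M$, $r$. Note that $s_{l+1}\leq s_l^{10A}$. We start at a large stage $l_0$, chosen last; all estimates are uniform in $l_0\le l$. Define radii by
\begin{equation}\label{radii}
\rho_{l_0-1}=\rho,\qquad(\rho_{l-1}/\rho_l)^{N_{l-1}}=s_l^A\quad(l\geq l_0).
\end{equation}
Equivalently, $\log(\rho_l/\rho_{l-1})=ALN_l^{-\kappa}$. For large $l_0$ the radii increase to a limit $\rho_\infty<(\rho+R)/2$, and
\begin{equation}\label{growth}
(\rho_\infty/\rho_l)^{N_l}\leq s_{l+1}^{-2A}.
\end{equation}
Let $\Omega_l=B_{\rho_l+2/N_l}$. Fix $\psi\in C_c^\infty(-2,2)$ of Gevrey class $2$ with $\psi=1$ on $[-1,1]$, and put $\chi_l(x)=\psi(N(|x|-\rho_l))$. With $P_0$ from Lemma \ref{cell}, define
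\[p_l(x)=\chi_l(x)\sum_{z\in\sqrt r\,\mathbb Z^n}r^{-2a}P_0\Big(\frac{x-z}r\Big),\qquad p=\sum_{l\geq l_0}p_l,\qquad q_*=q_0+p.\]
We call the balls $B(z,r)$ \emph{cells}. Since $\|p_l\|_{C^j}\leq s_l^{1-o(1)}$, we have $p\in C_c^\infty(B_R\setminus\overline B_\rho)$, and $\|p\|_{C^m}\to0$ as $l_0\to\infty$.

The periodicity of the cells ensures that $p_l$ does not convert high harmonics into low ones, which would reach the interior.

\begin{Lemma}\label{shell}
Let $h\in\HH$ be homogeneous of degree $k\leq N_l$, with $\|h\|_{\rho_l}=1$. Then
\[|u_h^{p_l}-Eh|\leq s^{1-o(1)}\big((\rho_{l-1}/\rho_l)^k+s^A\big)\quad\mbox{in }\Omega_{l-1}.\]
\end{Lemma}

\begin{proof}
Write $p_l=\chi_l\sum c_\eta\mathsf e_\eta$, where $\mathsf e_\eta=e^{i\eta\cdot x}$, $\eta\in2\pi r^{-1/2}\mathbb Z^n$, and $\sum|c_\eta|\leq s^{1-o(1)}$. Expand $u_h^{p_l}$ in its Neumann series. The terms of order greater than $A$ contribute at most $s^{A+1-o(1)}$. So it suffices to show, for $1\le j\leq A$ and uniformly in the frequencies, that
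\begin{equation}\label{word}
G\chi_l\mathsf e_{\eta_j}\cdots G\chi_l\mathsf e_{\eta_1}Eh
\end{equation}
is bounded in $\Omega_{l-1}$ by $s^{-o(1)}(\rho_{l-1}/\rho_l)^k$ plus a negligible term.

Call $f$ \emph{tame} if $\operatorname{supp}f\subset\operatorname{supp}\chi_l$ and, for each fixed $b$, its derivatives of order at most $bM$ are moderate. The function $\chi_lEh$ is tame, by the Gevrey bounds for $\psi$ and Markov's inequality for $h$. If $f$ is tame, then so is $\chi_lGf$, by Lemma \ref{kernel}(a).

Let $f$ be tame and $\eta\neq0$, so that $|\eta|\ge r^{-1/2}$. Let $\mathsf m_\eta$ be the Taylor polynomial of $\mathsf m(\eta+\cdot)$ of degree $M-1$. We claim that
\begin{equation}\label{osc}
G(\mathsf e_\eta f)=\mathsf e_\eta\,\mathsf m_\eta(-i\partial)f+\mbox{negligible}\quad\mbox{in }L^\infty(B_R).
\end{equation}
The analytic kernel in Lemma \ref{kernel}(c) contributes a negligible term, by $M$ integrations by parts. For the multiplier, considering $|\xi|\le|\eta|/8$ and $|\xi|>|\eta|/8$ separately gives
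\[|\mathsf m(\eta+\xi)-\mathsf m_\eta(\xi)|\leq(C|\xi|/|\eta|)^M(1+|\eta+\xi|^{-2a}).\]
Since $|\widehat f(\xi)|\leq s^{-o(1)}(1+|\xi|)^{-M-n-1}$, this proves \eqref{osc}. The function $\mathsf m_\eta(-i\partial)f$ is again tame.

Now expand functions in spherical harmonics on each sphere about the origin. The operator $G$ and multiplication by a radial function preserve the degree, and a partial derivative lowers it by at most one. By induction, \eqref{word} equals $G(\mathsf e_\eta f)$ up to a negligible term, where $\eta=\eta_1+\dots+\eta_j$, and $f$ is tame and contains only degrees at least $k'=k-AM$. If $\eta\neq0$, this is negligible in $\Omega_{l-1}$ by \eqref{osc}.

Let $\eta=0$. If $k'\leq0$, the desired bound is trivial, because $(\rho_l/\rho_{l-1})^k$ is then moderate. Otherwise fix $x\in\Omega_{l-1}$ and a radius $|y|$ in the support of $\chi_l$, and put
\[z=\frac{\rho_{l-1}+2/N_{l-1}}{\rho_l-2/N}+\frac1N=\frac{\rho_{l-1}}{\rho_l}\big(1+O(1/N)\big).\]
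We have $|x-y|^2=Q(t):=|x|^2+|y|^2-2|x||y|t$, where $t$ is the cosine of the angle between $x$ and $y$. Inside the ellipse with foci $\pm1$ and sum of semi-axes $1/z$, we have $|Q|\leq4$ and
\[\operatorname{Re}Q\geq(|y|-z|x|)(|y|-|x|/z)\geq cN^{-2}.\]
By Lemma \ref{kernel}(b) and Bernstein's approximation theorem, $G(x,y)$ differs from a polynomial in $t$ of degree less than $k'$ by at most $N^Cz^{k'}$. This polynomial is orthogonal to $f$ on the sphere of radius $|y|$. Since $z^{k'}\leq C^M(\rho_{l-1}/\rho_l)^k$, the lemma follows.
\end{proof}

\begin{Lemma}\label{apriori}
Let $q$ be admissible with $q=q_*$ outside $\Omega_l$. Let $h\in\HH_{N_l}$ with $\|h\|_{\rho_l}\leq1$.
\begin{enumerate}
\item[(a)] We have $|u_h^q|\leq s^{-C}$ in $B_{\rho_\infty}$. In $\Omega_l$, the function $u_h^q$ is moderate and equals $u_h^{q^\flat}+O(s^A)$, where $q^\flat=q\mathbf 1_{\Omega_l}$.
\item[(b)] If $q=q_*$ outside $\Omega_{l-1}$ and $h$ has no component of degree $\leq N_{l-1}$, then $|u_h^q|\leq s^{A-o(1)}$ in $\Omega_{l-1}$.
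\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $u=u_h^{p_{l+1}}$. By \eqref{growth} and \eqref{res}, the functions $Eh$, $u$ and $u_h^q$ are bounded in $B_{\rho_\infty}$ by $s_{l+1}^{-2A-1}$, which is a fixed power of $1/s$. Apply Lemma \ref{shell} at stage $l+1$ to the components of $h$. Their degrees satisfy $k\le N_l$, so $s_{l+1}^A\le(\rho_l/\rho_{l+1})^k$ by \eqref{radii}. Hence $u=Eh+O(s_{l+1}^{1/2})$ in $\Omega_l$. By \eqref{res},
\[u_h^q=u-G_q(q^\flat u)-G_q\Big(\sum_{i\geq l+2}p_i\,u\Big).\]
The last term is $O(s_{l+2}^{1/2}s_{l+1}^{-2A-1})=O(s_{l+1})$. Also $\|G_q-G_{q^\flat}\|\leq s_{l+1}^{1-o(1)}$, and $|Eh|\leq N^C$ in $\Omega_l$. Therefore $u_h^q=Eh-G_{q^\flat}(q^\flat Eh)+O(s_{l+1}^{1/2})$ in $\Omega_l$, which proves (a).

(b) Lemma \ref{shell} and \eqref{radii} give $|u_h^{p_l}|\leq s^{A-o(1)}$ in $\Omega_{l-1}$. Since $q^\flat-p_l$ is supported in $\overline\Omega_{l-1}$, \eqref{res} gives the same bound for $u_h^{q^\flat}$. Now use (a).
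\end{proof}

\subsection{Transmission between two cells}
The next lemma is where nonlocality is essential.

\begin{Lemma}\label{link}
The following holds if $\kappa$ is small enough. Let $q$ be admissible and supported in $\overline\Omega_{l-1}$. Let $x_0,x_1$ lie within $1/N$ of $\partial B_{\rho_l}$, with $|x_0-x_1|\geq\rho/(5N)$. Let $Z_i\subset L^2(B(x_i,r))$ be the space of polynomials of degree at most $M$, and $\Pi_i$ the projection onto it. Then $Z_1$ has a subspace of dimension at least $N^{n-1/2}/n!$ on which
\[\|\Pi_0G_qf\|\geq s^{o(1)}\|f\|.\]
\end{Lemma}

\begin{proof}
Put $K=\lceil N^{1-1/(2n)}\rceil$ and $t=c_1\min(N^{-\kappa},|x_0-x_1|)$, with $c_1$ a small constant. The polynomials $\mu=\sum_{K\leq|\alpha|\leq2K}\mu_\alpha\xi^\alpha$ form a space of dimension at least $K^n/n!$. For such a $\mu$ with $|\mu|=1$, let
\[F(x)=\mu(-t\partial_y/K)\,G_q(x,y)\big|_{y=x_1}.\]
The distance from $x_1$ to $\Omega_{l-1}$ is at least $\rho N^{-\kappa}$. By Lemma \ref{hol} and Cauchy's estimates, the kernel $G_q-g$ contributes at most $N^C(Cc_1)^K$ to $F(x)$ for $|x-x_1|\leq2t$. If $c_1$ is small, Lemma \ref{kernel}(d) therefore gives a point $z$ with
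\[t\leq|z-x_1|\leq2t,\qquad|F(z)|\geq c^K/2.\]

Let $O=B_R\setminus(\overline\Omega_{l-1}\cup\{x_1\})$ and $d_O(x)=\operatorname{dist}(x,\partial O)$. If $x\in O$ and $d_O(x)\geq N^{-2}$, Lemma \ref{hol} shows that $F$ is holomorphic and bounded by $N^{CK}$ in the complex ball of radius $c\,d_O(x)$ about $x$. Let $\mathbf b(x)$ be the real ball about $x$ with one tenth of that radius.

We can join $\mathbf b(z)$ to $\mathbf b(x_0)$ by a chain of at most $C+C'\kappa\log N$ such balls, each meeting the next. If $|x_0-x_1|\leq N^{-\kappa}$, a bounded number is enough. Otherwise go outwards from $z$, passing around $x_1$, to the sphere of radius $(\rho+3R)/4$, then along this sphere, and then inwards to $x_0$. On the two radial parts the radii change geometrically.

Each step of the chain is an application of \eqref{two} with an exponent that depends only on $n$. Hence
\[\sup_{\mathbf b(x_0)}|F|\geq\exp\big(-CKN^{C_0\kappa}\log N\big),\]
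where $C_0$, like $C'$, is independent of $\kappa$, $A$ and $L$. We fix $\kappa$ so that $(C_0+6)\kappa\leq1/(2n)$. The right side is then at least $\exp(-N^{1-5\kappa})$.

Put $K'=\lfloor N^{1-4\kappa}\rfloor$. The terms of degree greater than $K'$ in the Taylor series of $F$ at $x_0$ contribute at most $N^{CK}2^{-K'}$ on $\mathbf b(x_0)$. So some Taylor coefficient of order at most $K'$ has modulus at least $\exp(-2N^{1-5\kappa})$. On $B(x_0,r)$ the Taylor remainder of order $M$ is negligible. It follows that
\[\|\Pi_0F\|\geq C^{-M}r^{K'+n}\exp(-2N^{1-5\kappa})-\mbox{negligible}\geq s^{o(1)}.\]

Finally, let $f_\mu\in Z_1$ represent the functional $\varphi\mapsto\mu(-t\partial/K)\varphi(x_1)$ on $Z_1$. The map $\mu\mapsto f_\mu$ is injective because $2K\leq M$, and $\|f_\mu\|\leq C^Mr^{-2K-n}$ is moderate. Taylor expansion of $G_q(x,\cdot)$ shows that $G_qf_\mu-F$ is negligible on $B(x_0,r)$. The functions $f_\mu$ span the required subspace.
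\end{proof}

\subsection{Prescribing the data up to degree $N$}
At stage $l$ we give $\HH_N$ the norm $\|\cdot\|_{\rho_l}$, and bilinear forms on it the induced norm.

\begin{Proposition}\label{control}
Let $\|q-q_0\|_\infty\leq\varepsilon_0/2$ and $q=q_*$ outside $\Omega_{l-1}$. For every real symmetric form $\Theta_*$ on $\HH_N$ with $\|\Theta_*\|\leq s^{A-1}$ there is $w\in C_c^\infty(\Omega_l\setminus\overline\Omega_{l-1})$ such that $\|w\|_{C^j}\leq s^{1-o(1)}$ for every $j$ and
\[D_{q+w}-D_q=\Theta_*\quad\mbox{on }\HH_N\times\HH_N.\]
\end{Proposition}

\begin{proof}
We modify $J+1$ cells. Of these, $J$ sample the incoming field and send the samples to the remaining one, which then produces the prescribed response.

\emph{Step 1: choice of the cells.} Take a maximal subset of $\partial B_{\rho_l}$ whose points have mutual angles at least $1/(2N)$. It has $J\leq CN^{n-1}$ points. By Bernstein's inequality on great circles, every $h\in\HH_N$ satisfies $|h|\geq\|h\|_{\rho_l}/2$ at one of them. In particular $\dim\HH_N\leq J$. Add a point of the sphere at angle $1/(4N)$ from one of these, and move each point to a nearest point of $\sqrt r\,\mathbb Z^n$. This gives $x_1,\dots,x_J$ and the extra point $x_0$.

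Let $\mathcal U$ be the union of the cells $B(x_i,r)$; note that $\chi_l=1$ on $\mathcal U$. Define $Z_i$ and $\Pi_i$ as in Lemma \ref{link}, and now write $Z=\bigoplus Z_i$ and $\Pi=\sum\Pi_i$ in $L^2(\mathcal U)$. Put
\[q'=q\mathbf 1_{B_R\setminus\mathcal U},\qquad q''=q\mathbf 1_{\Omega_{l-1}},\qquad u_h=u_h^{q'}|_{\mathcal U}.\]

\emph{Step 2: reduction to finite dimensions.} On $L^2(\mathcal U)$ write $G_{q'}=I_\oplus+\Gamma$. Here $I_\oplus$ has kernel $g(|x-y|^2)$ when $x,y$ lie in the same cell, and $0$ otherwise. The potential $q'$ vanishes on each $B(x_i,\sqrt r/2)$. By Lemma \ref{hol} and Taylor expansion, $\|\Gamma\|$ is moderate and $\Gamma-\Pi\Gamma\Pi$ is negligible.

Let $\|h\|_{\rho_l}\leq1$. By Lemma \ref{apriori}(a), $u_h$ is moderate. By the same lemma, $u_h^{q'}=Eh-G(q'u_h^{q'})$ is holomorphic and $O(s^{-C})$ within distance $c\sqrt r$ of each $x_i$. So $u_h-\Pi u_h$ is negligible too.

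The unitary dilation of a cell onto $B$ turns $I_\oplus$ into $r^{2a}I$, and $T(r^{-2a}P,r^{2a}I)=r^{-2a}T(P,I)$. Put $T_0=\Pi T(q-q',I_\oplus)\Pi$, so that $\|T_0\|\leq s^{1-o(1)}$. Let $W=\bigoplus_{i=0}^JW_i$, where $W_i$ is symmetric on $Z_i$ and $\|W_i\|\leq s^{A_1}$. Lemma \ref{cell} gives $w(W)\in C_c^\infty(\mathcal U)$, continuous in $W$ and with $C^j$ norms at most $s^{1-o(1)}$, such that
\[\Pi\,T(q+w(W)-q',I_\oplus)\,\Pi=T_0+W.\]
By \eqref{ale} and \eqref{T1}, with $\widehat\Gamma=\Pi\Gamma\Pi$,
\[(D_{q+w(W)}-D_{q'})(h,h')=\big\langle T(T_0+W,\widehat\Gamma)\Pi u_h,\Pi u_{h'}\big\rangle+\mbox{negligible}.\]
Put $\widetilde\Gamma=(1+\widehat\Gamma T_0)^{-1}\widehat\Gamma$ and $\widetilde u_h=(1+\widehat\Gamma T_0)^{-1}\Pi u_h$. Subtracting the case $W=0$ and using \eqref{T2}, we get
\begin{equation}\label{model}
(D_{q+w(W)}-D_q)(h,h')=\big\langle T(W,\widetilde\Gamma)\widetilde u_h,\widetilde u_{h'}\big\rangle+\mbox{negligible}.
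\end{equation}

We need two lower bounds. Let $\nu_i\in Z_i$ be the constant function of norm one. By Lemma \ref{apriori}(a) and \eqref{res}, $\widetilde u_h=\Pi u_h^{q''}+O(s^{1-o(1)})$. If $\|h\|_{\rho_l}=1$, then Step 1 and \eqref{third}, with $t=\rho_l+C\sqrt r$, show that $|u_h^{q''}|\geq1/7$ throughout one of the cells with $i\geq1$. Hence
\begin{equation}\label{sample}
\max_{1\leq i\leq J}|\langle\widetilde u_h,\nu_i\rangle|\geq s^{o(1)}\|h\|_{\rho_l}.
\end{equation}
Next, $\Pi_0\widetilde\Gamma\Pi_i=\Pi_0G_{q''}\Pi_i+O(s^{1-o(1)})$ for $i\geq1$. Since $J\le CN^{n-1}$, Lemma \ref{link} gives subspaces $Z_i'\subset Z_i$ with
\begin{equation}\label{trans}
\dim Z_i'>5J,\qquad\|\Pi_0\widetilde\Gamma f\|\geq s^{o(1)}\|f\|\quad\mbox{for }f\in Z_i'.
\end{equation}

\emph{Step 3: the sampling cells.} Choose unit vectors $f_i\in Z_i'$ successively, for $i=1,\dots,J$, so that
\begin{gather*}
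\langle f_i,\widetilde u_h\rangle=0,\quad\langle\Pi_0\widetilde\Gamma f_i,\widetilde u_h\rangle=0\quad(h\in\HH_N),\qquad\langle\widetilde\Gamma f_i,\nu_j\rangle=0\quad(1\leq j\leq J),\\
\langle\widetilde\Gamma f_i,f_j\rangle=0,\quad\langle\Pi_0\widetilde\Gamma f_i,\Pi_0\widetilde\Gamma f_j\rangle=0\quad(1\le j<i).
\end{gather*}
This is possible because there are at most $5J$ linear conditions on $f_i$. With $\tau=s^{A_1+1}$ and $\gamma_i=\langle\widetilde\Gamma f_i,f_i\rangle$, define
\[W^\sharp=\sum_{i=1}^J\Big(\tau(f_i\otimes\nu_i+\nu_i\otimes f_i)+\tau^2\gamma_i\,\nu_i\otimes\nu_i\Big),\qquad u_h^\sharp=\widetilde u_h-\tau\sum_{i=1}^J\langle\widetilde u_h,\nu_i\rangle\,\widetilde\Gamma f_i.\]
Since $\widetilde\Gamma$ is symmetric, the conditions give $\langle u_h^\sharp,\nu_i\rangle=\langle\widetilde u_h,\nu_i\rangle$ and $\langle u_h^\sharp,f_i\rangle=-\tau\gamma_i\langle\widetilde u_h,\nu_i\rangle$. Therefore $W^\sharp u_h^\sharp=\tau\sum_i\langle\widetilde u_h,\nu_i\rangle f_i$, and so
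\begin{equation}\label{invis}
u_h^\sharp=(1+\widetilde\Gamma W^\sharp)^{-1}\widetilde u_h,\qquad\big\langle T(W^\sharp,\widetilde\Gamma)\widetilde u_h,\widetilde u_{h'}\big\rangle=0.
\end{equation}
The vectors $\Pi_0\widetilde u_h,\Pi_0\widetilde\Gamma f_1,\dots,\Pi_0\widetilde\Gamma f_J$ are mutually orthogonal. By \eqref{sample} and \eqref{trans},
\begin{equation}\label{hub}
\|\Pi_0u_h^\sharp\|\geq\tau s^{o(1)}\|h\|_{\rho_l}.
\end{equation}

\emph{Step 4: the cell at $x_0$.} Let $\Theta$ be a symmetric form on $\HH_N$ with $\|\Theta\|\leq s^{A-2}=\tau^3$. By \eqref{hub} there is a symmetric operator $S$ on $Z_0$, linear in $\Theta$, with
\[\langle Su_h^\sharp,u_{h'}^\sharp\rangle=\Theta(h,h'),\qquad\|S\|\leq\tau s^{-o(1)}.\]
Here $S$ is extended by zero to $Z$. Put $\Gamma^\sharp=(1+\widetilde\Gamma W^\sharp)^{-1}\widetilde\Gamma$ and $W_0=T(S,-\Gamma^\sharp)$. Then $W_0$ is symmetric with range in $Z_0$, and $T(W_0,\Gamma^\sharp)=S$ by \eqref{T1}. All blocks of $W=W^\sharp+W_0$ have norm at most $s^{A_1}$. From \eqref{model}, \eqref{T2} and \eqref{invis} we obtain
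\[D_{q+w(W)}-D_q=\Theta+\mathcal R(\Theta)\quad\mbox{on }\HH_N\times\HH_N,\]
where $\mathcal R$ is continuous and negligible. The map $\Theta\mapsto\Theta_*-\mathcal R(\Theta)$ sends the ball $\|\Theta\|\leq s^{A-2}$ into itself. By Brouwer's theorem it has a fixed point, and the corresponding $w(W)$ is the required function.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Take $l_0$ large and $\delta=s_{l_0}^A$. The function $p$ has been defined above and does not depend on $v$. Starting from $q^{(l_0-1)}=q_*+v$, we construct $q^{(l)}=q^{(l-1)}+w_l$ such that $q^{(l)}=q_*$ outside $\Omega_l$ and
\begin{equation}\label{ind}
D_{q^{(l)}}=D_{q_*}\quad\mbox{on }\HH_{N_l}\times\HH_{N_l}.
\end{equation}
The function $w_l$ will come from Proposition \ref{control}. Its bounds are summable in $l$, so for large $l_0$ all these potentials stay within $\varepsilon_0/2$ of $q_0$. It remains to check that the form
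\[\Theta_*(h,h')=(D_{q_*}-D_{q^{(l-1)}})(h,h')=\int_{\Omega_{l-1}}(q_*-q^{(l-1)})\,u_h^{q_*}\,u_{h'}^{q^{(l-1)}}\,dx\]
has norm at most $s_l^{A-1}$ on $\HH_{N_l}$.

For $l=l_0$ this follows from $\|v\|_\infty\leq\delta$ and Lemma \ref{apriori}(a). For $l>l_0$, split $h$ and $h'$ into their parts of degree at most $N_{l-1}$ and the rest. This costs a factor $N_l^C$. The term with two low parts vanishes by \eqref{ind} for $l-1$. In each other term, Lemma \ref{apriori} bounds one solution by $s_l^{A-o(1)}$, and the other is moderate. This proves the bound, and the induction proceeds.

The series $w=p+\sum_{l\geq l_0}w_l$ converges in every $C^j$. Its sum has compact support in $B_R\setminus\overline B_\rho$. For large $l_0$ we have $\|p\|_{C^m},\|w\|_{C^m}<\varepsilon$, uniformly in $v$. For fixed $h,h'\in\HH$, letting $l\to\infty$ in \eqref{ind} gives
\[D_{q_0+v+w}(h,h')=D_{q_0+p}(h,h').\]
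Both potentials are admissible. By Subsections \ref{ss:ball} and \ref{ss:scat}, they have the same Dirichlet-to-Neumann map in the first problem and the same scattering amplitude in the second. In $B_\rho$ they differ by $v$, so a small non-zero $v\in C_c^\infty(B_\rho)$ gives the last assertion of each theorem.
\end{proof}

\begin{Remark}
Lemma \ref{kernel}(d) is false for $a=1$, since the Laplacian annihilates its own fundamental solution away from the pole. Lemma \ref{shell} uses rotation invariance, and we make no claim about domains other than balls. We also leave open whether one can take $p=0$.
\end{Remark}

\section{Appendix}
We prove Lemma \ref{kernel}.

\subsection{Representation of the kernels}
Let
\[\mathcal Y_\sigma(x)=\int_0^\infty(4\pi\tau)^{-n/2}e^{-\sigma\tau-|x|^2/(4\tau)}\,d\tau\]
be the kernel of $(-\Delta+\sigma)^{-1}$. Cauchy's formula for $z^{-a}$ and for $(z^a-1)^{-1}$ in the plane cut along $(-\infty,0]$ gives
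\begin{equation}\label{stielt}
g(|x|^2)=g^0(|x|^2)+\int_0^\infty b(\sigma)\,\mathcal Y_\sigma(x)\,d\sigma.
\end{equation}
In the first problem, $g^0=0$ and $b(\sigma)=\pi^{-1}\sin(\pi a)\,\sigma^{-a}$. In the second, $g^0$ is the kernel of $a^{-1}\,\mathrm{p.v.}\,(|\xi|^2-1)^{-1}$, and
\[b(\sigma)=\frac{\sin\pi a}\pi\,\frac{\sigma^a}{\sigma^{2a}-2\sigma^a\cos\pi a+1}.\]
In both cases $b>0$, and $b(\sigma)\geq c\sigma^{-a}$ for $\sigma\geq1$.

\subsection{Proof of (a), (b) and (c)}
In the ball, $g(Q)=c_0Q^{-\beta}$ is the integral \eqref{green} taken over $(0,\infty)$. With $\varpi=(1-|x|^2)(1-|y|^2)$ we get
\[g(|x-y|^2)-G(x,y)=c_{n,a}\,\varpi^a\int_1^\infty\sigma^{a-1}(|x-y|^2+\varpi\sigma)^{-n/2}\,d\sigma,\]
which is real analytic in $B\times B$. This gives (a), and (c) with $\mathsf m=|\xi|^{-2a}$. Part (b) follows from \eqref{green} and $|Q+\sigma|\geq\operatorname{Re}Q+\sigma$.

In the scattering problem $G(x,y)=g(|x-y|^2)$. The function $g^0(Q)$ is a constant times $Q^{(2-n)/4}$ times the Neumann function of order $n/2-1$ at $\sqrt Q$. It is holomorphic in the sector, and it is $O(|Q|^{1-n/2}|\log|Q||)=o(|Q|^{-\beta})$ as $Q\to0$. With $Q=|x|^2$, the integral in \eqref{stielt} equals
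\[(2\pi)^{-n/2}Q^{-n/2}\int_0^\infty b(\sigma/Q)\,\sigma^{(n-2)/4}K_{n/2-1}(\sqrt\sigma)\,d\sigma,\]
where $K_{n/2-1}$ is the Macdonald function. The function $b$ is holomorphic for $|\arg\sigma|<\pi$. In closed subsectors, $\sigma^ab(\sigma)$ is bounded and tends to $\pi^{-1}\sin\pi a$ at infinity. Rotating the path to the ray $\arg\sigma=\frac12\arg Q$ gives the continuation in (a), and dominated convergence gives the limit $c_0$. Part (b) follows from (a). For (c), remove from the symbol its part in $|\xi|\leq2$ by a smooth cutoff. The removed part has compact support, so its kernel is entire.

\subsection{Proof of (d)}
Let $|\mu|=1$ and $F=\mu(\partial/K)g_t(|X|^2)$. By (a) and Cauchy's estimates, $F$ is holomorphic and bounded by $C^K$ in a fixed complex neighbourhood of the annulus $1\leq|X|\leq2$.

Write $\mu(\xi)=\sum_SS(\xi)\,\pi_S(|\xi|^2)$, where $S$ runs through a basis of $\HH_{2K}$ consisting of homogeneous polynomials orthonormal on $\mathbb S^{n-1}$. The polynomials $\pi_S$ have degree at most $K$ and satisfy $|\pi_S|\leq C^K$. For at least one $S$, say of degree $j\le2K$, we have $\int_1^2\pi_S^2\geq c^K$. For this $S$ put
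\[F_1=(\Delta+t^2)\,\pi_S(\Delta/K^2)\,F.\]
In the rescaled form of \eqref{stielt}, the weight is $b_t(\sigma)=t^{-2a}b(\sigma/t^2)$, which is at least $c\sigma^{-a}$ for $\sigma\geq1$. Away from the origin, $\Delta+t^2$ annihilates the term coming from $g^0$, and $\Delta\mathcal Y_\sigma=\sigma\mathcal Y_\sigma$. Since $S$ is harmonic,
\[S(\partial)e^{-|X|^2/(4\tau)}=(-2\tau)^{-j}S(X)e^{-|X|^2/(4\tau)},\]
and likewise for the other basis elements. By orthogonality on the sphere,
\[(-1)^j\int_{\mathbb S^{n-1}}F_1S=\int_0^\infty\!\!\int_0^\infty(\sigma+t^2)\,\pi_S(\sigma/K^2)^2\,b_t(\sigma)\,\frac{e^{-\sigma\tau-1/(4\tau)}}{(2K\tau)^j(4\pi\tau)^{n/2}}\,d\tau\,d\sigma.\]
The integrand is non-negative, and the region $K^2\leq\sigma\leq2K^2$, $1\leq K\tau\leq2$ contributes at least $c^K$. By Cauchy's estimates, $|F|\geq c^K$ at some point of a fixed smaller complex neighbourhood of $\mathbb S^{n-1}$, with a new $c$. Now \eqref{two} gives (d). \qed

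\end{document}
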